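\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\HC{{\mathcal H}^s_\infty}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title[Sharp submodularity gaps]{Sharp submodularity gaps for metric covering costs and relation to universal Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We determine how well three classical metric covering costs can be approximated by submodular functions. For the Steiner tree and travelling salesman costs of $n$ points in the Euclidean plane, the optimal factor has order $\log n$. As a consequence, the optimal stretch of universal Steiner trees in the plane has order $\log n$, even with randomization, which closes a gap left by Jia, Lin, Noubir, Rajaraman and Sundaram in 2005. For facility location with $n$ clients, an arbitrary metric and arbitrary opening costs, the optimal factor has order $\log n/\log\log n$. Finally, for the $s$-dimensional Hausdorff content on $\ell^N_\infty$ it has order $N^s$, and on an infinite dimensional Hilbert space no finite factor is possible.
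\end{abstract}

\maketitle

\section{Introduction}
The least cost of covering or connecting a set is a subadditive function of the set. Many arguments in optimization and in potential theory require a stronger property. Let $\mathcal L$ be a collection of sets that contains the empty set and is closed under finite unions and intersections. A function $g\colon\mathcal L\to[0,\infty)$ is \emph{submodular}, or \emph{strongly subadditive}, if
\begin{equation}\label{eq:submodular}
g(A\cup B)+g(A\cap B)\le g(A)+g(B),\qquad A,B\in\mathcal L.
\end{equation}
Covering costs rarely satisfy \eqref{eq:submodular}, so one looks for a submodular substitute. The \emph{submodularity gap} of a cost $c\colon\mathcal L\to[0,\infty)$ is
\begin{equation*}
\Gamma(c)=\inf\{D\ge1\colon\text{there is a submodular $g$ with $c\le g\le Dc$}\}.
\end{equation*}
We do not require $g$ to be monotone.

The problem of estimating this gap for network design costs was studied by B\"ohm, Byrka, Lewandowski and Marcinkowski \cite{BBLM}. They proved that it is unbounded for Steiner tree and for facility location, building on the lower bounds for the online versions of these problems, see \cite{IW,Fotakis}. In this paper we find the order of the gap for Euclidean Steiner trees, for metric facility location, and for Hausdorff content.

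Let $X\subseteq\R^2$ be finite and let $o\in\R^2$ be a root. For $S\subseteq X$, let $\ST(S)$ be the infimum of the lengths of the connected finite unions of segments containing $S\cup\{o\}$. Let $\TSP(S)$ be the length of a shortest closed tour through $S\cup\{o\}$. We have
\begin{equation}\label{eq:tour}
\ST\le\TSP\le2\ST,
\end{equation}
so the two gaps agree up to a factor $2$.

\begin{theorem}\label{thm:steiner}
There exists an absolute constant $C$ such that the following properties hold.
\begin{enumerate}[(i)]
\item For every $X\subseteq\R^2$ with $n\ge2$ points and every root, $\Gamma(\ST)\le C\log n$.
\item If $o\in[0,1)^2$ and $X$ meets every half-open dyadic square of side length $2^{-m}$ in $[0,1)^2$, then
\begin{equation*}
\Gamma(\ST)\ge\frac{m-1}{48}.
\end{equation*}
\end{enumerate}
Therefore, the largest gap of $\ST$, and of $\TSP$, over the sets of $n$ points in the plane has order $\log n$.
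\end{theorem}

Property $(i)$ is a known consequence of tree embeddings, see Section 6 of \cite{GNR}. The new statement is $(ii)$. The diamond graphs behind the logarithmic online lower bound of \cite{IW} do not embed in the plane with bounded distortion, and their planar replacement by Alon and Azar \cite{AA} yields only $\log n/\log\log n$. We use no online instance. Instead, we compare the rows and columns of a grid with its randomly translated sublattices.

The same loss of $\log\log n$ appears in the theory of universal Steiner trees. These are trees, fixed in advance, that connect every subset of the points to the root at nearly optimal cost. Jia, Lin, Noubir, Rajaraman and Sundaram \cite{JLNRS} introduced them and proved that the optimal stretch for $n$ points in the plane is between constant multiples of $\log n/\log\log n$ and $\log n$. Logarithmic lower bounds are known for general metrics, see for example \cite{BCK}, but to our knowledge the Euclidean case has remained open. In Theorem \ref{thm:universal} we deduce from Theorem \ref{thm:steiner} that $\log n$ is the correct order.

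Our second result concerns facility location. Let $X$ be a set of $n$ clients and $F$ a nonempty finite set of facilities, all located in a metric space with distance $d$. Several of them may share a location. Each $i\in F$ has an opening cost $f_i\ge0$. We set $\FL(\emptyset)=0$ and, for nonempty $S\subseteq X$,
\begin{equation*}
\FL(S)=\min_{\emptyset\ne I\subseteq F}\Big(\sum_{i\in I}f_i+\sum_{j\in S}\min_{i\in I}d(i,j)\Big).
\end{equation*}

\begin{theorem}\label{thm:facility}
There exists an absolute constant $C$ such that, for every $n\ge16$, the following properties hold.
\begin{enumerate}[(i)]
\item For every instance with $n$ clients,
\begin{equation*}
\Gamma(\FL)\le C\frac{\log n}{\log\log n}.
\end{equation*}
\item There exists an instance on the real line, with $n$ clients and unit opening costs, such that
\begin{equation*}
\Gamma(\FL)\ge\frac1C\frac{\log n}{\log\log n}.
\end{equation*}
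\end{enumerate}
\end{theorem}

Here the new statement is $(i)$. The bound does not depend on the metric, on the number of facilities or on their costs, and it is smaller than the distortion $\log n$ incurred by embedding a general metric into random trees. Property $(ii)$ uses the instance of Fotakis \cite{Fotakis}, in the spirit of \cite{BBLM}. We include a short proof of it and claim no novelty for it.

Finally, we consider a cost from geometric measure theory. For $s>0$, the \emph{Hausdorff content} of a subset $E$ of a metric space is
\begin{equation*}
\HC(E)=\inf\Big\{\sum_{k=1}^\infty(\diam U_k)^s\colon E\subseteq\bigcup_{k=1}^\infty U_k\Big\}.
\end{equation*}
We take $\mathcal L$ to be the collection of compact sets. On $\R^N$ the content is comparable to its dyadic version, which is submodular \cite{YY}. This comparison is a basic tool for Choquet integrals, see for example \cite{HH}. We show that its dependence on the dimension cannot be avoided by choosing another submodular function.

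\begin{theorem}\label{thm:content}
Let $s>0$, $a=\lceil s\rceil$, $N\ge a$. On $\R^N$ with the maximum norm, we have
\begin{equation*}
2^{-a}\lfloor N/a\rfloor^s\le\Gamma(\HC)\le e(4N)^s.
\end{equation*}
On $\R^N$ with the Euclidean norm, we have
\begin{equation*}
\Gamma(\HC)\ge2^{-a}\lfloor N/a\rfloor^sN^{-s/2}.
\end{equation*}
Therefore, on an infinite dimensional Hilbert space, $\HC$ is not comparable to any submodular function.
\end{theorem}

We do not know whether the exponent $s/2$ is optimal for the Euclidean norm.

\subsection*{Guide to the paper}
In Section 2 we prove two inequalities for submodular functions, one on grids and one on boxes. We use the first to prove Theorem \ref{thm:steiner} in Section 3. In Section 4 we prove Theorem \ref{thm:facility}. In Section 5 we use the second inequality to prove Theorem \ref{thm:content}. Section 6 contains the application to universal Steiner trees. In Section 7, the Appendix, we state the results that we take from the literature. Logarithms are natural unless a base is shown, and $C$ denotes an absolute constant that may change between occurrences.

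\section{Inequalities for submodular functions}
The arguments in this section average or telescope the increments of a submodular function, as in the usual proof of Shearer's inequality \cite{CGFS}. We start with a standard observation.

\begin{lemma}\label{lem:increments}
Let $g$ be submodular on $\mathcal L$, and let $A,B_1,\dots,B_l\in\mathcal L$ be such that the sets $B_i\setminus A$ are pairwise disjoint. Then
\begin{equation*}
g(A\cup B_1\cup\dots\cup B_l)-g(A)\le\sum_{i=1}^l\big(g(B_i)-g(B_i\cap A)\big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $A_i=A\cup B_1\cup\dots\cup B_i$. We have $A_{i-1}\cap B_i=A\cap B_i$. We apply \eqref{eq:submodular} to $A_{i-1},B_i$ and sum over $i$.
\end{proof}

Let $W=\{0,\dots,2^m-1\}$. For $a,b\in W$ and $0\le k\le m$, we define
\begin{equation*}
P_k(a)=\{x\in W\colon x\equiv a\bmod 2^{m-k}\},\qquad G_k(a,b)=P_k(a)\times P_k(b).
\end{equation*}
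The set $P_k(a)$ has $2^k$ elements, and it increases from $P_0(a)=\{a\}$ to $P_m(a)=W$. In the next statement, $\E$ is the average over all $(a,b)\in W^2$.

\begin{proposition}\label{prop:grid}
For every submodular function $g$ on the subsets of $W^2$,
\begin{equation*}
\sum_{k=1}^m2^{-k}\,\E g(G_k(a,b))\le\E g(W\times\{b\})+2\,\E g(\{a\}\times W).
\end{equation*}
\end{proposition}
\begin{proof}
We set
\begin{equation*}
u_k=\E g(G_k(a,b)),\qquad r_k=\E g(P_k(a)\times\{b\}),\qquad c_k=\E g(\{a\}\times P_k(b)).
\end{equation*}
For $0\le k<m$, we pass from $G_k(a,b)$ to $G_{k+1}(a,b)$ through the intermediate set $H=P_{k+1}(a)\times P_k(b)$. The first step doubles the number of points in each occupied row, and the second does the same in each occupied column. By Lemma \ref{lem:increments}, we have
\begin{align*}
g(H)-g(G_k(a,b))&\le\sum_{y\in P_k(b)}\big(g(P_{k+1}(a)\times\{y\})-g(P_k(a)\times\{y\})\big),\\
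g(G_{k+1}(a,b))-g(H)&\le\sum_{x\in P_{k+1}(a)}\big(g(\{x\}\times P_{k+1}(b))-g(\{x\}\times P_k(b))\big).
\end{align*}
For uniformly distributed $(a,b)$, a uniformly chosen element of $P_k(b)$ is uniform in $W$ and independent of $a$. Likewise, a uniformly chosen element of $P_{k+1}(a)$ is uniform in $W$ and independent of $b$. Adding the two inequalities and averaging, we get
\begin{equation*}
2^{-k}(u_{k+1}-u_k)\le(r_{k+1}-r_k)+2(c_{k+1}-c_k).
\end{equation*}
We sum over $0\le k<m$. Since $u_0=r_0=c_0$, we obtain
\begin{equation*}
\sum_{k=1}^m2^{-k}u_k+2^{-m}u_m-u_0\le r_m+2c_m-3u_0.
\end{equation*}
The statement follows because $u_0,u_m\ge0$.
\end{proof}

The second inequality exchanges many short sides of a box for a few long ones.

\begin{proposition}\label{prop:box}
Let $g$ be a monotone, translation invariant, submodular function on the compact subsets of $\R^N$. Let $a,T$ be positive integers with $aT\le N$. Then there exists an $a$-dimensional axis-parallel cube $K$ of side length $T$ such that
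\begin{equation*}
g(K)\le2^ag([0,1]^N).
\end{equation*}
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis. For disjoint $I,J\subseteq\{1,\dots,N\}$, we define the box
\begin{equation*}
R(I,J)=\sum_{i\in I}[0,T]e_i+\sum_{j\in J}[0,1]e_j.
\end{equation*}
We select recursively, for $0\le b\le a$, a box $R_b=R(I_b,J_b)$ such that
\begin{equation}\label{eq:selection}
\abs{I_b}=b,\qquad\abs{J_b}\ge(a-b)T,\qquad g(R_b)\le2^bg([0,1]^N).
\end{equation}
We start with $I_0=\emptyset$ and $J_0=\{1,\dots,N\}$.

Assume that $R_b$ has been selected for some $b<a$. We pick distinct $j_1,\dots,j_T\in J_b$ and define the faces
\begin{equation*}
A_t=R(I_b,J_b\setminus\{j_1,\dots,j_t\}),\qquad0\le t\le T.
\end{equation*}
Since $A_0=R_b$, there exists $1\le t\le T$ with
\begin{equation*}
g(A_{t-1})-g(A_t)\le g(R_b)/T.
\end{equation*}
Let $v=e_{j_t}$, so that $A_{t-1}=A_t+[0,1]v$. For every integer $l\ge0$, the sets $A_t+[0,l]v$ and $A_{t-1}+lv$ have union $A_t+[0,l+1]v$ and intersection $A_t+lv$. By \eqref{eq:submodular} and translation invariance, we have
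\begin{equation*}
g(A_t+[0,l+1]v)-g(A_t+[0,l]v)\le g(R_b)/T.
\end{equation*}
Summing over $0\le l<T$ and using monotonicity, we get
\begin{equation*}
g(A_t+[0,T]v)\le g(A_t)+g(R_b)\le2g(R_b).
\end{equation*}
Hence \eqref{eq:selection} holds for $I_{b+1}=I_b\cup\{j_t\}$ and $J_{b+1}=J_b\setminus\{j_1,\dots,j_t\}$.

To conclude, we take $K=R(I_a,\emptyset)\subseteq R_a$.
\end{proof}

\section{Steiner trees in the plane}
In this section we prove Theorem \ref{thm:steiner}. We start with the lower bound.

\begin{proof}[Proof of Theorem \ref{thm:steiner}, property $(ii)$]
Let $g$ be submodular with $\ST\le g\le D\ST$. For every $(x,y)\in W^2$, we choose a point of $X$ in the square $2^{-m}((x,y)+[0,1)^2)$. These points are distinct, so we can identify $W^2$ with a subset of $X$.

Consecutive points of a row or a column are at distance at most $\sqrt5\,2^{-m}$, and the first point is at distance at most $\sqrt2$ from the root. Therefore, for all $a,b\in W$,
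\begin{equation}\label{eq:cheap}
\ST(W\times\{b\})\le4,\qquad\ST(\{a\}\times W)\le4.
\end{equation}

Now let $1\le k\le m-1$. The $4^k$ points of $G_k(a,b)$ have mutual distances at least $2^{-k}-2^{-m}\ge2^{-k-1}$. The open discs of radius $2^{-k-2}$ centred at them are disjoint. A connected union of segments containing all these points joins the centre of each disc to its boundary. Hence
\begin{equation}\label{eq:expensive}
\ST(G_k(a,b))\ge4^k2^{-k-2}=2^{k-2}.
\end{equation}

We conclude that
\begin{equation*}
\frac{m-1}4\le\sum_{k=1}^m2^{-k}\,\E g(G_k(a,b))\le\E g(W\times\{b\})+2\,\E g(\{a\}\times W)\le12D,
\end{equation*}
where we used \eqref{eq:expensive} in the first inequality, Proposition \ref{prop:grid} in the second, and \eqref{eq:cheap} in the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steiner}, property $(i)$]
We recall the argument from \cite{GNR}. We apply Proposition \ref{prop:FRT} to $X\cup\{o\}$. Let $g(S)$ be twice the expected weight of the smallest subtree containing $S\cup\{o\}$. An edge belongs to this subtree exactly when $S$ contains a point separated from $o$ by that edge, so $g$ is submodular.

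Twice the weight of the subtree is the length of a shortest tour of $S\cup\{o\}$ in the tree metric. The two bounds in Proposition \ref{prop:FRT} thus give $\TSP\le g\le C(\log n)\TSP$, and we conclude by \eqref{eq:tour}.
\end{proof}

The last assertion of Theorem \ref{thm:steiner} follows by choosing $m=\lfloor\log_4n\rfloor$.

\section{Facility location}
In this section we prove Theorem \ref{thm:facility}. First, we construct a submodular function at each scale and estimate it from both sides. After that, we sum over the scales. Finally, we prove the lower bound.

We spread each client over the nearby clients with exponential weights, as in the exponential mechanism of \cite{MT}. The weights are well localized unless the volume grows quickly, and this can happen only at a few scales. The idea of telescoping the volume growth over the scales comes from the theory of metric embeddings, see \cite{FRT,KLMN}.

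\subsection{Estimates at a single scale}
Let $q\ge4$ be the least integer such that $4^q\ge1+\log n$, and set
\begin{equation*}
Q=2^q,\qquad L=Q^2.
\end{equation*}
Then $L/q\le C\log n/\log\log n$. A \emph{scale} is a number $\rho=2^k$ with $k\in\Z$, and sums over $\rho$ run over scales. For $j,z\in X$, we define
\begin{equation*}
Z_\rho(j)=\sum_{y\in X}e^{-d(j,y)/\rho},\qquad p_\rho(j,z)=\frac{e^{-d(j,z)/\rho}}{Z_\rho(j)},\qquad\gamma_\rho(j)=\log\frac{Z_{Q\rho}(j)}{Z_\rho(j)}.
\end{equation*}
The quantity $Z_\rho(j)$ is nondecreasing in $\rho$ and lies in $[1,n]$. Thus $\gamma_\rho(j)\ge0$. Telescoping along each residue class of $k$ modulo $q$, we get
\begin{equation}\label{eq:growth}
\sum_\rho\gamma_\rho(j)\le q\log n\le qL.
\end{equation}
By the triangle inequality, for $j,j',z\in X$, we have
\begin{equation}\label{eq:stability}
p_\rho(j,z)\le e^{2d(j,j')/\rho}p_\rho(j',z),\qquad\abs{\gamma_\rho(j)-\gamma_\rho(j')}\le\frac{2d(j,j')}\rho.
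\end{equation}

For $R>0$, $z\in X$, $0<t<1$, we set
\begin{align*}
B_R(z)&=\min\{f_i\colon i\in F,\ d(i,z)\le2R\},\\
J_{\rho,R}(z,t)&=\{j\in X\colon d(j,z)\le R,\ p_\rho(j,z)>t\},
\end{align*}
where the minimum of the empty set is $\infty$. For $S\subseteq X$, we define
\begin{equation}\label{eq:block}
h_{\rho,R}(S)=\sum_{z\in X}\int_0^1\min\big\{B_R(z),\,L\rho\,\abs{S\cap J_{\rho,R}(z,t)}\big\}\,dt.
\end{equation}
The integrand is a nondecreasing concave function of $\abs{S\cap J_{\rho,R}(z,t)}$ vanishing at $0$. Therefore, $h_{\rho,R}$ is monotone and submodular, and in particular subadditive.

We say that nonnegative numbers $(v_j)_{j\in S}$ are \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{j\in S}\max\{v_j-d(i,j),0\}\le f_i,\qquad\text{for every $i\in F$.}
\end{equation}
This is the constraint in the dual of the usual linear program for facility location. It is preserved under restriction to a subset of $S$, and it implies $v_j\le\FL(\{j\})$.

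\begin{lemma}\label{lem:block}
For every scale $\rho$, every $R>0$ and every $S\subseteq X$, the following properties hold.
\begin{enumerate}[(i)]
\item We have $h_{\rho,R}(S)\le L\rho\abs S$.
\item If $0<\tau\le R$ and all the clients in $S$ are within distance $\tau$ of $i\in F$, then
\begin{equation*}
h_{\rho,R}(S)\le e^{4\tau/\rho}f_i.
\end{equation*}
\item If $(v_j)_{j\in S}$ is feasible and $6R\le v_j\le12L\rho$ for every $j\in S$, then
\begin{equation*}
h_{\rho,R}(S)\ge\frac1{12}\sum_{j\in S}v_j\sum_{z\colon d(j,z)\le R}p_\rho(j,z).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For every $j\in X$, we have
\begin{equation}\label{eq:mass}
\sum_{z\in X}\int_0^11_{J_{\rho,R}(z,t)}(j)\,dt=\sum_{z\colon d(j,z)\le R}p_\rho(j,z)\le1,
\end{equation}
which gives $(i)$.

To prove $(ii)$, we may assume that $S$ is nonempty, and we fix $j_0\in S$. The integrand in \eqref{eq:block} vanishes unless there exists $j\in S\cap J_{\rho,R}(z,t)$. In that case $d(i,z)\le\tau+R\le2R$, so the integrand is at most $f_i$. Moreover $d(j,j_0)\le2\tau$, so \eqref{eq:stability} yields $t<e^{4\tau/\rho}p_\rho(j_0,z)$. We integrate in $t$ and sum over $z$.

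To prove $(iii)$, we fix $z,t$ and write $J=S\cap J_{\rho,R}(z,t)$. If $i\in F$ satisfies $d(i,z)\le2R$, then $d(i,j)\le3R\le v_j/2$ for every $j\in J$. By \eqref{eq:feasible} and the upper bound on $v_j$, we have
\begin{equation*}
B_R(z)\ge\frac12\sum_{j\in J}v_j,\qquad L\rho\abs J\ge\frac1{12}\sum_{j\in J}v_j.
\end{equation*}
The claim follows by the identity in \eqref{eq:mass}.
\end{proof}

\subsection{Summation over the scales}
For every scale $\rho$, let
\begin{equation*}
X_\rho=\{j\in X\colon\FL(\{j\})\ge\rho\},\qquad Y_\rho=\{j\in X\colon\gamma_\rho(j)>Q/4\}.
\end{equation*}
We define
\begin{equation*}
g_1(S)=\sum_\rho h_{\rho,Q\rho}(S\cap X_\rho),\qquad g_2(S)=\sum_\rho h_{\rho,L\rho}(S\cap Y_\rho),\qquad g=\frac{g_1}q+g_2.
\end{equation*}
The first series converges by Lemma \ref{lem:block} $(i)$, since $X_\rho$ is empty for large $\rho$. The second has finitely many nonzero terms by \eqref{eq:growth}. The sets $X_\rho,Y_\rho$ do not depend on $S$, hence $g$ is monotone and submodular.

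\begin{lemma}\label{lem:lower}
For every $S\subseteq X$, we have $g(S)\ge\FL(S)/72$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:JV}, there exists a feasible $(v_j)_{j\in S}$ with $\FL(S)\le3\sum_jv_j$. For every $j\in S$ with $v_j>0$, let $\rho_j$ be the scale such that
\begin{equation*}
6L\rho_j\le v_j<12L\rho_j.
\end{equation*}
We assign each such client to some of the summands defining $g$.

\textbf{Case I: $j\in Y_{\rho_j}$.} We assign $j$ to the summand of $g_2$ with $\rho=\rho_j$, for which $R=L\rho$. We have $6R\le v_j\le12L\rho$. Since $Z_\rho(j)\ge1$,
\begin{equation*}
\sum_{z\colon d(j,z)>R}p_\rho(j,z)\le ne^{-L}\le\frac12.
\end{equation*}

\textbf{Case II: $j\notin Y_{\rho_j}$.} We assign $j$ to the $q$ summands of $g_1$ with $\rho_j\le\rho\le Q\rho_j/2$, for which $R=Q\rho$. Again we have $6R\le v_j\le12L\rho$. In particular, $\rho\le v_j\le\FL(\{j\})$, so $j\in X_\rho$. By the monotonicity of $Z_\rho(j)$ in $\rho$,
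\begin{equation*}
\sum_{z\colon d(j,z)>R}p_\rho(j,z)\le e^{-Q/2}\frac{Z_{2\rho}(j)}{Z_\rho(j)}\le e^{-Q/2}\frac{Z_{Q\rho_j}(j)}{Z_{\rho_j}(j)}\le e^{-Q/4}\le\frac12.
\end{equation*}

By monotonicity, each summand is at least its value on the set of clients assigned to it. Lemma \ref{lem:block} $(iii)$ bounds this value from below by the sum of $v_j/24$ over those clients. A client in Case I is counted once with coefficient $1$, and a client in Case II is counted $q$ times with coefficient $1/q$. Therefore,
\begin{equation*}
g(S)\ge\frac1{24}\sum_{j\in S}v_j\ge\frac{\FL(S)}{72}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:upper}
For every $i\in F$ and every nonempty $S\subseteq X$, we have
\begin{equation*}
g(S)\le C\frac LqV,\qquad\text{where }V=f_i+\sum_{j\in S}d(i,j).
\end{equation*}
\end{lemma}
\begin{proof}
We first show that $g_1(S)\le CLV$. Since $\FL(\{j\})\le V$ for $j\in S$, only the scales $\rho\le V$ contribute, and we may assume $V>0$. By Lemma \ref{lem:block} $(i)$, the scales $\rho\le V/n$ contribute at most $2LV$. The number of the remaining scales is at most $1+\log_2n\le2L$. At each of them we split $S\cap X_\rho$ according to whether $d(i,j)\le\rho$. We apply Lemma \ref{lem:block} $(ii)$ with $\tau=\rho$ to the near clients and Lemma \ref{lem:block} $(i)$ to the others. By subadditivity, we get
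\begin{equation*}
g_1(S)\le2LV+2Le^4f_i+\sum_{j\in S}\sum_{\rho<d(i,j)}L\rho\le CLV.
\end{equation*}

We turn to $g_2$. Now we split $S\cap Y_\rho$ at the larger distance $\tau=q\rho/8\le L\rho$. By Lemma \ref{lem:block} $(i)$, the far clients contribute at most
\begin{equation*}
\sum_{j\in S}\sum_{\rho<8d(i,j)/q}L\rho\le16\frac LqV.
\end{equation*}
To treat the near clients, let $j_0$ be a client in $S$ closest to $i$. Suppose that there exists $j\in S\cap Y_\rho$ with $d(i,j)\le q\rho/8$. Then $d(j,j_0)\le q\rho/4$, and
\begin{equation*}
\gamma_\rho(j_0)\ge\frac Q4-\frac q2\ge\frac Q8,
\end{equation*}
where we used \eqref{eq:stability} in the first inequality and $q\ge4$ in the second. By \eqref{eq:growth} for $j_0$, this happens for at most $8qQ$ scales. By Lemma \ref{lem:block} $(ii)$, the near clients contribute in total at most
\begin{equation*}
8qQe^{q/2}f_i=8q^2\Big(\frac{\sqrt e}2\Big)^q\frac Lqf_i\le C\frac LqV,
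\end{equation*}
because $\sqrt e<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facility}, property $(i)$]
An optimal solution for $S$ partitions it into the sets served by the individual open facilities. We apply Lemma \ref{lem:upper} to each nonempty part and use the subadditivity of $g$. Together with Lemma \ref{lem:lower}, this gives
\begin{equation*}
\FL\le72g\le C\frac Lq\FL\le C\frac{\log n}{\log\log n}\FL.\qedhere
\end{equation*}
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm:facility}, property $(ii)$]
Let $m\ge2$. For $0\le k\le m$ and every word $u\in\{0,1\}^k$, we place a facility of cost $1$ and $m^k$ clients labelled by $u$ at the point
\begin{equation*}
x_u=\sum_{l=1}^ku_lm^{-l}.
\end{equation*}
There are at most $2(2m)^m$ clients. Let $S_k$ be the set of clients whose label has length at most $k$, and let $A_u$ be the set of clients whose label is a prefix of $u$, including $u$ itself.

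If $u$ has length $m$, opening only the facility at $x_u$ gives
\begin{equation*}
\FL(A_u)\le1+\sum_{k=0}^{m-1}m^k\frac{m^{-k}}{m-1}\le3.
\end{equation*}
For the words $u$ of length $k$, the open intervals of radius $m^{-k}/2$ centred at $x_u$ are disjoint. Either such an interval contains an open facility, or the clients labelled by $u$ pay at least $1/2$ in total. Hence $\FL(S_k)\ge2^{k-1}$.

Let $g$ be any submodular function with $\FL\le g\le D\FL$. Let $\pi_k$ be the average of $g(A_u)$ over the words of length $k$, and set $S_{-1}=\emptyset$, $\pi_{-1}=0$. Lemma \ref{lem:increments}, applied to $S_{k-1}$ and the sets $A_u$ with $u$ of length $k$, gives
\begin{equation*}
2^{-k}\big(g(S_k)-g(S_{k-1})\big)\le\pi_k-\pi_{k-1}.
\end{equation*}
Summing over $0\le k\le m$, we obtain
\begin{equation*}
\frac{m+1}4\le\sum_{k=0}^m2^{-k-1}g(S_k)\le\pi_m\le3D.
\end{equation*}
Adding clients cannot decrease the gap. For $n\ge32$, we conclude by choosing the largest $m$ with $2(2m)^m\le n$. For smaller $n$, it is enough that $\Gamma(\FL)\ge1$.
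\end{proof}

\section{Hausdorff content}
In this section we prove Theorem \ref{thm:content}. We write $\mathrm M_x$ for the invariant mean of Proposition \ref{prop:mean}, acting in the variable $x\in\R^N$.

\begin{proof}[Proof of Theorem \ref{thm:content}, lower bounds]
Let $g_0$ be submodular with $\HC\le g_0\le D\HC$, for either of the two norms. For compact $E$, we define
\begin{equation*}
g_1(E)=\inf\{g_0(K)\colon K\supseteq E\text{ compact}\},\qquad g(E)=\mathrm M_x\,g_1(E+x).
\end{equation*}
The function $g_1$ is monotone. It is submodular, as one sees by applying \eqref{eq:submodular} for $g_0$ to compact supersets of two given sets. Since $\HC$ is monotone and translation invariant, both $g_1$ and $g$ lie between $\HC$ and $D\HC$. Moreover, $g$ satisfies the hypotheses of Proposition \ref{prop:box}.

Let $K$ be the cube given by that proposition for $T=\lfloor N/a\rfloor$. A set of diameter $\delta$ covers at most a fraction
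\begin{equation*}
\min\{1,\delta/T\}^a\le(\delta/T)^s
\end{equation*}
of the $a$-dimensional volume of $K$. Hence $\HC(K)\ge T^s$, and
\begin{equation*}
T^s\le g(K)\le2^ag([0,1]^N)\le2^aD(\diam[0,1]^N)^s.
\end{equation*}
The diameter is $1$ for the maximum norm and $\sqrt N$ for the Euclidean norm, which gives both lower bounds.

The content of a set does not depend on the ambient space. The statement about Hilbert spaces follows by restricting to subspaces of dimension $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:content}, upper bound]
We use the maximum norm. Let $\Lambda$ be defined like $\HC$, allowing only covers by half-open dyadic cubes. We recall why $\Lambda$ is submodular, see \cite{YY}. Given covers of $A$ and of $B$, each by disjoint dyadic cubes, we list all their cubes with multiplicity. One copy of each maximal cube gives a cover of $A\cup B$, and the rest of the list covers $A\cap B$.

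Therefore, the function
\begin{equation*}
g(E)=\mathrm M_x\,\Lambda(E+x)
\end{equation*}
is monotone and submodular on compact sets, and $g\ge\HC$.

Let $P$ be the power of $2$ with $N\le P<2N$, and let $U$ be a closed axis-parallel cube whose side length $r$ is an integer power of $2$. Fix $x\in\R^N$, and consider the translates $U+x+ry$ with $y\in\{0,\dots,P-1\}^N$. In each coordinate, exactly one of the $P$ translates meets two dyadic intervals of length $Pr$, and the others meet one. On average over $y$, the cube $U+x+ry$ thus meets $(1+1/P)^N\le e$ dyadic cubes of side length $Pr$. By the invariance of the mean, we have
\begin{equation*}
g(U)\le e(2Nr)^s.
\end{equation*}

A set of diameter $\delta>0$ lies in the interior of such a cube with $r\le2\delta$, and a point lies in the interior of arbitrarily small ones. Given a cover of a compact set $E$, we enlarge its members in this way and extract a finite subcover. By monotonicity and subadditivity, we conclude that $g(E)\le e(4N)^s\HC(E)$.
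\end{proof}

\section{Applications}
In this section we apply Theorem \ref{thm:steiner} to universal Steiner trees. Let $X\subseteq\R^2$ be finite and $o\notin X$. A \emph{routing scheme} assigns to every $x\in X$ a polygonal path $\sigma_x$ from $x$ to $o$. We allow the paths to be random, with an arbitrary joint law. The \emph{stretch} of the scheme is
\begin{equation*}
\max_{\emptyset\ne S\subseteq X}\frac{\E\length(\bigcup_{x\in S}\sigma_x)}{\ST(S)}.
\end{equation*}
A \emph{universal Steiner tree} corresponds to the case in which the $\sigma_x$ are the paths to the root in one fixed spanning tree of $X\cup\{o\}$. In that setting one usually adds the lengths of the edges used, which can only increase the numerator. One also compares with the best tree with vertices in $X\cup\{o\}$, which increases the denominator by at most a factor $2$ by \eqref{eq:tour}. Hence the lower bound below holds with these conventions as well.

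\begin{theorem}\label{thm:universal}
There exists an absolute constant $C$ such that the following properties hold.
\begin{enumerate}[(i)]
\item For every $n\ge2$, there exist $n$ points and a root in the plane for which every routing scheme has stretch at least $(\log n)/C$.
\item For $n$ independent uniform points in $[0,1)^2$ and a fixed root in $[0,1)^2$, the same conclusion holds with probability at least $1-\sqrt n\,e^{-\sqrt n}$.
\end{enumerate}
Therefore, the optimal worst-case stretch of universal Steiner trees for $n$ points in the plane has order $\log n$, with or without randomization.
\end{theorem}
\begin{proof}
Given a scheme with finite stretch $D$, we define
\begin{equation*}
g(S)=\E\length\Big(\bigcup_{x\in S}\sigma_x\Big).
\end{equation*}
Let $U(S)=\bigcup_{x\in S}\sigma_x$. We have $U(A\cup B)=U(A)\cup U(B)$ and $U(A\cap B)\subseteq U(A)\cap U(B)$. Since length is a measure, $g$ is submodular. For nonempty $S$, the set $U(S)$ is connected and contains $S\cup\{o\}$. Hence $\ST\le g\le D\ST$, and $D\ge\Gamma(\ST)$. Property $(i)$ follows by Theorem \ref{thm:steiner}.

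To prove $(ii)$, let $m$ be the largest integer with $4^m\le\sqrt n$. The probability that some dyadic square of side length $2^{-m}$ in $[0,1)^2$ contains none of the points is at most
\begin{equation*}
4^m(1-4^{-m})^n\le\sqrt n\,e^{-\sqrt n}.
\end{equation*}
Outside this event, Theorem \ref{thm:steiner} $(ii)$ applies.

The matching upper bound is Proposition \ref{prop:JLNRS}.
\end{proof}

\section{Appendix: results from the literature}
In this Appendix we state the four external results used in the proofs.

\begin{proposition}[Tree embeddings, \cite{FRT}]\label{prop:FRT}
Let $(Y,d)$ be a metric space with $n\ge2$ points. There exists a random edge-weighted tree $\mathcal T$ whose vertex set contains $Y$ and whose path metric satisfies, for all $x,y\in Y$,
\begin{equation*}
d(x,y)\le d_{\mathcal T}(x,y),\qquad\E\,d_{\mathcal T}(x,y)\le C(\log n)\,d(x,y).
\end{equation*}
\end{proposition}

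\begin{proposition}[Duality for facility location, \cite{JV}]\label{prop:JV}
For every metric facility location instance and every set $S$ of clients, there exist nonnegative numbers $(v_j)_{j\in S}$ satisfying \eqref{eq:feasible} and
\begin{equation*}
\FL(S)\le3\sum_{j\in S}v_j.
\end{equation*}
\end{proposition}

\begin{proposition}[Invariant means on abelian groups, \cite{vN}]\label{prop:mean}
On the space of all bounded real functions on $\R^N$ there exists a positive, translation invariant linear functional $\mathrm M$ with $\mathrm M(1)=1$.
\end{proposition}

\begin{proposition}[Universal Steiner trees, \cite{JLNRS}]\label{prop:JLNRS}
Every set of $n\ge2$ points in the Euclidean plane, with any root, admits a universal Steiner tree of stretch at most $C\log n$.
\end{proposition}

\end{document}
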